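\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\mS}{\mathcal S}
\newcommand{\mF}{\mathcal F}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}

\title[Fourier transform and small representations]
{Fourier transform and the small representations of conformal groups
over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
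\maketitle

\section{Introduction}

Let $F$ be a local field of characteristic different from $2$ and $J$ a
central simple Jordan algebra over $F$. The conformal group of $J$ is generated
by a maximal parabolic subgroup $Q=MN$, with $N\simeq J$, and the inversion
$s(x)=-x^{-1}$. For an Albert algebra it is a group of type $E_7$. If
$\Omega\subset J$ is an orbit of singular elements, then $Q$ acts on
$L^2(\Omega)$ by elementary formulas. In most cases this action extends to a
unitary representation $\Pi$ of the conformal group, or of a finite cover of it.
Orbits of rank one give the Schr\"odinger models of minimal representations, and
orbits of higher rank give further small representations. To know $\Pi$ one has
to know the operator $\Pi(s)$.

For example, let $J$ be the algebra of real symmetric matrices and $\Omega$ the
set of matrices $vv^t$ with $v\neq0$. Then $\Pi$ is the even Weil representation
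and $\Pi(s)$ is, up to a scalar, the usual Fourier transform in $v$.

The existence of $\Pi$ is known in many cases. Over $\R$ and $\C$ it is due to
Vergne--Rossi \cite{VR}, Dvorsky--Sahi \cite{DS} and Kobayashi--{\O}rsted
\cite{KO}; see \cite{HKM} for a uniform account of the smallest orbits. Over
$p$-adic fields, classical groups are accessible through theta lifting in the
stable range \cite{Li}, and the minimal representation is treated in
\cite{KS,SW}.

Much less is known about $\Pi(s)$ as an operator on $\Omega$. Its kernel was
found for quadric cones by Kobayashi--Mano \cite{KM} and Gurevich--Kazhdan
\cite{GK}. For Euclidean Jordan algebras it was found by
Hilgert--Kobayashi--M\"ollers--{\O}rsted \cite{HKMO} in rank one and by M\"ollers
\cite{Mo} in all ranks. Kobayashi \cite[Problem 6.1]{Ko} asked for the kernel for
the remaining real groups, among them $E_{7(7)}$ and $E_7(\C)$. The work closest
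to ours is that of Gan and Gurevich \cite{GG}. For $F$ $p$-adic, $J$ the split
Albert algebra, $\Omega$ of rank one and $f$ smooth of compact support, they prove
\begin{equation}\label{GG}
\Pi(s)f(y)=\int_{F^\times}\Big(\int_\Omega f(y')\psi(t\la y,y'\ra)\,d\mu(y')\Big)
\psi(t^{-1})\,|t|^3\,d^\times t .
\end{equation}
They also relate this operator to a Fourier transform of Braverman and Kazhdan.
Such transforms are made explicit over general local fields in \cite{GHL}.

The purpose of this paper is to compute $\Pi(s)$ for every $F$, every $J$, every
singular orbit and every smooth vector. An element $y$ of rank $k$ is the unit of
a Jordan algebra $J_y\subset J$ of degree $k$, with its own inverse, trace $\bT_y$
and norm $\bN_y$. Our main result, Theorem \ref{main}, states that up to a
constant of modulus one
\begin{equation}\label{intro}
\Pi(s)f(y)=\int^*_{J_y}\Big(\int_\Omega f(y')\psi(\la u^{-1},y'\ra)\,d\mu(y')\Big)
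\psi(\bT_y(u))\,\frac{\beta_y(u)\,d_yu}{|\bN_y(u)|^{kd/2}} .
\end{equation}
Here $d$ is the Peirce constant of $J$, the function $\beta_y$ takes explicit
values among the eighth roots of unity, and the star indicates a smooth cutoff at
infinity. There is one family of orbits, certain cones in quadratic spaces of odd
dimension, to which the theorem does not apply. For these we prove that $\Pi$ does
not exist, as was known over $\R$ (see \cite{HKM}).

For $k=1$ and $d=8$ the formula is \eqref{GG}. It now holds for all smooth
vectors, and also over $\R$, $\C$ and local function fields of odd
characteristic. For $k=2$ and $d=8$ it describes the next-to-minimal
representation of $E_7$. It answers Kobayashi's problem for all real Jordan
algebras of split rank at least two, that is, for all those having a singular
orbit. It also settles his question on local integrability of the kernel
\cite[Question 6.2]{Ko} for $\mathfrak{so}(2r,2r)$ and $\mathfrak e_{7(7)}$. We do
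not treat characteristic $2$, nor parabolic subgroups that are not conjugate to
their opposites, such as the one in $E_6$.

The proof combines two known points of view. In the first, used in \cite{KS,GG}
and underlying the Fourier--Jacobi functor \cite{Wm,HS}, certain Weyl elements
act by partial Fourier transforms. In the second, used in \cite{DS,KO}, the
Fourier transform on $J$ places $\Pi$ in a degenerate principal series. We factor
$s$ into two partial inversions, adapted to the point $y$, and compute one factor
from each point of view. The construction of $\Pi$ is part of the argument, so we
do not assume its existence.

The paper is organized as follows. Section \ref{sec:prep} collects the facts on
$J$, $\Omega$ and Weil indices. In Section \ref{sec:models} we construct $\Pi$ and
prove its uniqueness. Section \ref{sec:smooth} concerns smooth vectors. In Section
\ref{sec:Phi} we define the right hand side of \eqref{intro}, and in Section
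\ref{sec:main} we prove the main theorem. Section \ref{sec:E7} contains the
consequences for $E_7$ and for kernels in rank one.

\section{Preparation}\label{sec:prep}

We fix a nontrivial unitary character $\psi$ of $F$ and the normalized absolute
value. A vector space with a given nondegenerate symmetric form carries the
self-dual measure, and $d^\times t=dt/|t|$. We write $\mS_c(X)$ for the smooth
functions of compact support on $X$; smooth means locally constant if $F$ is
non-archimedean. The facts on Jordan algebras recalled without proof are in
\cite{Ja,Lo1,Lo2}, and in \cite{FK} for $F=\R,\C$.

\subsection{The Jordan algebra $J$}
Let $e$ be the unit of $J$, $r$ its degree, $\bN$ its generic norm and
$\la\cdot,\cdot\ra$ its trace form. Write $\dim J=r+dr(r-1)/2$ and $p=2+d(r-1)$.
The operator $U_xy=2x\circ(x\circ y)-x^2\circ y$ has determinant $\bN(x)^p$.

The structure group $\Str(J)$ consists of the $g\in GL(J)$ with
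$U_{gx}=gU_xg^*$, where $g^*$ is the adjoint. For such $g$ one has
$\bN(gx)=\nu(g)\bN(x)$, $(gx)^{-1}=g^{*-1}x^{-1}$ and $(\det g)^2=\nu(g)^p$. Let
$\Inn(J)$ be the subgroup generated by the $U_x$ with $x\in J^\times$. It is
normal, because $gU_xg^{-1}=U_{gx}U_{ge}^{-1}$. An $\Inn(J)$-stable subspace is
stable under all $U_x$, hence is an ideal. So $\Inn(J)$ acts irreducibly on $J$.

\subsection{Peirce decomposition}
Let $c\neq0,e$ be an idempotent and $c'=e-c$. We write
$$J=A\oplus Z\oplus B,\qquad x=x_A+x_Z+x_B$$
for the eigenspaces of multiplication by $c$ with eigenvalues $1,\frac12,0$. The
algebras $A$ and $B$ are central simple, of degrees $k$ and $r-k$ say, and
$\bN(a+b)=\bN_A(a)\bN_B(b)$. They act on $Z$ by $az=2a\circ z$ and
$bz=2b\circ z$. These are commuting unital Jordan representations by self-adjoint
operators, and
\begin{gather}
\det(a|_Z)=\bN_A(a)^{d(r-k)},\qquad \det(b|_Z)=\bN_B(b)^{dk},\qquad
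U_{a+b}z=abz,\label{dets}\\
U_za\in B,\qquad U_zb\in A,\qquad
\la U_za,b\ra=\la U_zb,a\ra=\tfrac12\la abz,z\ra .\label{Uz}
\end{gather}
For $v\in Z$ the Frobenius transformation $\tau(v)\in\Str(J)$ is
$$\tau(v)(a+z+b)=a+(z+av)+\big(b+2(v\circ z)_B+U_va\big).$$
It is additive in $v$, and $\tau(v)^*$ is given by the same formula with $A$ and
$B$ exchanged. The element $h_t=U_{tc+c'}$ acts on $A,Z,B$ by $t^2,t,1$, and
$h_t^{-1}\tau(v)h_t=\tau(tv)$. Hence $\tau(v)$ and $\tau(v)^*$ lie in $\Inn(J)$
and are commutators there.

\begin{Lem}\label{diag}
Let $c_1,\dots,c_l$ be orthogonal primitive idempotents with sum $e$. Every
nonzero $y\in J$ is $\Inn(J)$-conjugate to an element $a_1+\dots+a_i$ with $a_j$
invertible in $U_{c_j}J$.
\end{Lem}
\begin{proof}
Take $c=c_1$, so that $A$ is a division algebra. By irreducibility we may assume
$y_A\ne0$. A transformation $\tau(v)$ removes $y_Z$. Now use induction in $B$,
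through the operators $U_{c+b}$.
\end{proof}

\subsection{The conformal group}
The conformal group is the group of birational maps of $J$ generated by
$\Str(J)$, the group $N$ of translations $n_x$, and $s$. It is the group of
$F$-points of an algebraic group with adjoint simple identity component. Put
$\bar n_x=sn_xs$ and $\bar N=sNs$. Multiplication identifies
$\bar N\times\Str(J)\times N$ with an open subset of the conformal group. One has
$sg=g^{*-1}s$ for $g\in\Str(J)$, and $s=n_e\bar n_en_e$. Let $G^+$ be the subgroup
generated by $N$, $\Inn(J)$ and $s$.

Define the partial inversion
$$s_B(a+z+b)=(a-U_zb^{-1})-b^{-1}z-b^{-1},$$
and define $s_A$ by exchanging $A$ and $B$.

\begin{Lem}\label{relations}
\begin{enumerate}
\item $s=s_As_B=s_Bs_A$ and $s_B^2=h_{-1}$. The map $s_B$ commutes with $h_t$ and
with $n_x$ for $x\in A$. For $v\in Z$ it conjugates $\tau(v)^*$ to $n_{-v}$ and
$n_v$ to $\tau(v)^*$.
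\item $(U_{c+b}\,s_B\,n_b)^3=1$ for all $b\in B^\times$.
\item $G^+$ is generated by $N$, $\Inn(J)$ and $s_B$.
\item The Jacobian determinant of $s_B^{-1}$ at $x$ is $\bN_B(x_B)^{-p}$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) A generic element of $J$ is $x=\tau(v)^*(a+b)$, and then
$$s_B(x)=a-v-b^{-1},\qquad s(x)=-\tau(-v)(a^{-1}+b^{-1}).$$
The assertions follow by substitution.

(2) First let $b=c'$, which we write as $1$. Iterate $s_Bn_{c'}$ on $a+z+w$ with
$w\in B$. The components in $B$ and $Z$ run through
$$w,\ -(w+1)^{-1},\ -1-w^{-1},\ w\qquad\text{and}\qquad
z,\ -(w+1)^{-1}z,\ w^{-1}z,\ z .$$
The component in $A$ changes by
$-U_z\big((w+1)^{-1}+w^{-1}(w+1)^{-1}-w^{-1}\big)=0$. For general $b$, apply this
to the isotope of $J$ with unit $c+b$, whose partial inversion is $U_{c+b}s_B$.

(3) Since $s_A$ commutes with $n_b$, we have $\bar n_b=s_Bn_bs_B^{-1}$ for
$b\in B$. With (1) and (2) this gives $s_B=n_{c'}\bar n_{c'}n_{c'}\in G^+$.
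Conversely the $\Inn(J)$-translates of $B$ span $J$. So $s_B$, $N$ and $\Inn(J)$
generate $\bar N$, and hence $s$.

(4) The differential of $s_B^{-1}=h_{-1}s_B$ is block triangular, with diagonal
blocks $1$, $x_B^{-1}$ and $U_{x_B}^{-1}$.
\end{proof}

\subsection{The orbit $\Omega$}
From now on $\Omega$ is an $\Inn(J)$-orbit of nonzero singular elements. By Lemma
\ref{diag} we can choose $c$ so that $\Omega$ meets $A^\times$. We call $k$ the
rank of $\Omega$. Put $\Omega_A=\Omega\cap A^\times$ and $\Delta(y)=\bN_A(y_A)$.

For $a\in A^\times$, the map $x\mapsto U_aU_xa$ on $A$ takes the value $a$ at
$x=a^{-1}$, with invertible differential $2U_a$. Hence $\Omega_A$ is open in $A$.
The dimension of $U_yJ$ is constant on $\Str(J)$-orbits. For $y=a+b$ with
$a\in A^\times$, it equals $\dim A$ only if $b=0$. Using $\tau(Z)$ we conclude
that $\Omega^0=\{y\in\Omega:\Delta(y)\ne0\}$ consists of the points
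$$y(a,z)=a+z+U_za^{-1}=\tau(a^{-1}z)a,\qquad a\in\Omega_A,\ z\in Z .$$
We write $f(a,z)$ for $f(y(a,z))$. The translates of $\Omega^0$ cover $\Omega$,
so $\Omega$ is a locally closed submanifold of $J$, and the orbit maps onto it
have local sections. Its Zariski closure $X$ is irreducible, because $\Omega$ is
an increasing union of polynomial images of the sets $(J^\times)^l$. So $\Delta$
does not vanish identically on any translate of $\Omega^0$, and
$\Omega\setminus\Omega^0$ is a null set.

Let $M$ be the stabilizer of $\Omega$ in $\Str(J)$. It is open, by the description
of $\Omega^0$ and the normality of $\Inn(J)$. It is stable under $*$, since
$mm^*=U_{me}$. We put $Q=MN$ and let $G=MG^+$, an open subgroup of the conformal
group.

\subsection{Measures}
Define a measure on $\Omega^0$, and so on $\Omega$, by
$$d\mu=|\bN_A(a)|^{\alpha}\,da\,dz,\qquad \alpha=-1-d(r-k-1)/2 .$$

\begin{Lem}\label{equivariant}
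One has $\mu(mE)=|\nu(m)|^{kd/2}\mu(E)$ for $m\in M$.
\end{Lem}
\begin{proof}
We compare densities at points $y$ and $my$ of $\Omega^0$. The map $\tau(v)$ sends
$(a,z)$ to $(a,z+av)$ and preserves $\mu$. So we may assume that $y$ and $my$ lie
in $\Omega_A$. Then $m$ preserves $A=U_yJ$ and the tangent space $A\oplus Z$. Its
block diagonal part $l=\lim_{t\to0}h_tmh_t^{-1}$ lies in $\Str(J)$. It multiplies
$\bN_A$ and $\bN_B$ by constants $\nu_A$ and $\nu_B$ with $\nu_A\nu_B=\nu(m)$.
Taking determinants in $ll^*=U_{lc+lc'}$ gives
$$(\det l|_A)^2=\nu_A^{2+d(k-1)},\qquad(\det l|_Z)^2=\nu_A^{d(r-k)}\nu_B^{dk}.$$
The density is thus multiplied by
$|\nu_A|^{\alpha+1+d(r-1)/2}|\nu_B|^{kd/2}=|\nu(m)|^{kd/2}$.
\end{proof}

\begin{Lem}\label{bounded}
For a compact set $K\subset J$, the volume $\mu(\Omega\cap(x+K))$ is bounded
independently of $x\in J$.
\end{Lem}
\begin{proof}
Let $\mathcal W$ be the finite-dimensional space spanned by the polynomials
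$\Delta\circ g$ with $g\in\Inn(J)$. Choose finitely many $g_i$ such that the
$\Delta\circ g_i$ span it. For $v\in Z$ let $P_v\in\mathcal W$ be the coefficient
of $t$ in $\Delta\circ\tau(tv)^*$. At $y=y(a,z)$ one has
$$P_v(y)=\bN_A(a)\la a^{-1},2v\circ z\ra=\Delta(y)\la a^{-1}z,v\ra .$$
Given $y\in\Omega$, choose $i$ with $|\Delta(g_iy)|$ maximal. This maximum is not
zero. As $P_v\circ g_i\in\mathcal W$, we get $|P_v(g_iy)|\le C|\Delta(g_iy)|$ for
$v$ in a basis of $Z$, with $C$ independent of $y$. Hence finitely many translates
of $\Omega'=\{y(a,z)\in\Omega^0:a^{-1}z\in K'\}$ cover $\Omega$, for some compact
$K'\subset Z$.

By Lemma \ref{equivariant} it remains to bound $\mu(\Omega'\cap(x+K))$. On this
set $a$ lies in a translate of a fixed compact set. For fixed $a$, the variable
$z$ lies both in $aK'$ and in a translate of a fixed compact set. So it fills a
volume at most $C'\min(1,|\bN_A(a)|^{d(r-k)})$. Since
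$\alpha\le0\le\alpha+d(r-k)$, the product of this with $|\bN_A(a)|^\alpha$ is at
most $C'$.
\end{proof}

\subsection{Weil indices}
Let $q(z)=\frac12\la Tz,z\ra$ be a nondegenerate quadratic form. Its Weil index
$\gamma(q)$ is defined by the identity of distributions in $w$
\begin{equation}\label{gauss}
\int\psi\big(q(z)+\la w,z\ra\big)\,dz
=\gamma(q)\,|\det T|^{-1/2}\,\psi\big(-\tfrac12\la T^{-1}w,w\ra\big).
\end{equation}
We use the following facts from \cite{We,Ra}. The index is an eighth root of
unity and a character of the Witt group. If $\dim q=2n$, then
$\gamma(tq)=\chi_q(t)\gamma(q)$, where $\chi_q(t)=(t,(-1)^n\det q)$ is a Hilbert
symbol. If $\dim q$ is odd, then
\begin{equation}\label{odd}
\gamma(tt'q)\gamma(q)=(t,t')\,\gamma(tq)\gamma(t'q).
\end{equation}

For $a\in A^\times$ and $b\in B^\times$ consider the form
$$q_{a,b}(z)=\la U_za^{-1},b\ra=\tfrac12\la a^{-1}bz,z\ra$$
on $Z$. Its isometry class is locally constant in $(a,b)$ and is unchanged by
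$\Inn(A)\times\Inn(B)$.

\begin{Def}
The orbit $\Omega$ is \emph{admissible} if
$\beta_B(b)=\gamma(q_{a,c'})/\gamma(q_{a,b})$ does not depend on $a\in\Omega_A$.
\end{Def}

Since $J$ has a proper idempotent, the classification of Jordan algebras \cite{Ja}
and of involutions over local fields \cite[Ch.~10]{Sc} leaves three cases.
\begin{enumerate}
\item[(a)] $J$ is reduced and $d\ge2$. There are orthogonal idempotents
$c_1,\dots,c_r$ with $c=c_1+\dots+c_k$. The Peirce spaces $J_{ij}$ carry
$d$-dimensional forms $q_{ij}$, defined by $z^2=q_{ij}(z)(c_i+c_j)$. All are
similar to $q=q_{12}$. If $r\ge3$, then $q$ is similar to the norm of a
composition algebra.
\item[(b)] $J$ is the Jordan algebra of matrices over a noncommutative central
division algebra, and $d=2$.
\item[(c)] $d=1$, and $J$ consists of the self-adjoint operators on a space
$(W,h)$. This space is symmetric over $F$, or skew-hermitian over the quaternion
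division algebra $D$. In the second case $k$ is even.
\end{enumerate}
In case (c) let $V_x$ be the form $h(x\,\cdot,\cdot)$ on $W/\ker x$. Its class is
constant on $\Inn(J)$-orbits. For a skew-hermitian form
$V=\la p_1,\dots,p_l\ra$ we put $\chi_V=(\cdot\,,\prod p_i^2)$.

We divide the orbits into four types.
\begin{enumerate}
\item[I.] $kd$ is even or $F=\C$. Put $\chi=1$ if $F=\C$. Otherwise put
$\chi=\chi_q^k$ in case (a), $\chi=1$ in case (b), and $\chi=\chi_{V_y}$ with
$y\in\Omega$ in case (c).
\item[II.] $F\ne\C$, $d=1$ and $k$ is odd.
\item[III.] $F=\R$, $r=2$, $d\ge3$ is odd and $q$ is definite.
\item[IV.] $r=2$, $d\ge3$ is odd, and either $F$ is non-archimedean, or $F=\R$ and
$q$ is indefinite.
\end{enumerate}

\begin{Prop}\label{types}
Orbits of types {\rm I, II, III} are admissible, and orbits of type {\rm IV} are
not. In type {\rm I} one has $\beta_B=\chi\circ\bN_B$.
\end{Prop}
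\begin{proof}
Over $\C$ all Weil indices are $1$. In case (b) the space $Z$ is the sum of two
off-diagonal blocks, both totally isotropic, so $\gamma(q_{a,b})=1$.

In case (a) with $d$ even we may take $a=\sum a_ic_i$ and $b=\sum b_jc_j$, by
Lemma \ref{diag}. Then $q_{a,b}=\bigoplus_{i\le k<j}a_i^{-1}b_jq_{ij}$, so
$\beta_B(b)=\chi_q(\bN_B(b))^k$.

In case (c), identify $Z$ with the maps $\zeta:c'W\to cW$. Then $q_{a,b}$ is the
reduced trace of $\zeta^*a^{-1}\zeta b$. If $W$ is symmetric, this form is
$V_a\otimes V_b$, and the class of $V_a$ is constant on $\Omega_A$. For $k$ even
its index is $\gamma(V_a)^{r-k}\chi_{V_a}(\det V_b)$, as required.

If $W$ is skew-hermitian, diagonalize $V_a=\la p_i\ra$ and $V_b=\la p'_j\ra$. Then
$q_{a,b}$ is a sum of the forms $\pm\Trd(p_izp_j'\bar z)$ on $D$. View $D$ as a
left vector space over $E=F(p_i)$, on which $\Nrd$ is a binary hermitian form. Our
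form arises from it through the $E$-linear operator $z\mapsto\pm2p_izp'_j$, whose
determinant is $p_j'^2$ modulo norms from $E$. Its index is therefore
$\gamma(\Nrd)\,(p_i^2,p_j'^2)$. The product over $i,j$ gives
$\beta_B=\chi_{V_a}\circ\bN_B$.

Finally let $r=2$ and $d\ge3$ be odd. Identify $A$ and $B$ with $F$, so that
$q_{a,b}=a^{-1}bq$. By \eqref{odd}, $\Omega$ is admissible exactly when $\Omega_A$
lies in one square class. We have $U_zU_{z'}(ac)=q(z)q(z')ac$. In type IV the form
$q$ represents at least two square classes, so the condition fails. In type III,
$J$ is isotopic to a Euclidean algebra. Then $\Inn(J)$ preserves each half of the
light cone, and the condition holds.
\end{proof}

\section{Small representations: two models}\label{sec:models}

\subsection{The Schr\"odinger model}
The group $Q$ acts unitarily on $L^2(\Omega)=L^2(\Omega,\mu)$ by
\begin{equation}\label{Qaction}
\Pi(n_x)f(y)=\psi(\la x,y\ra)f(y),\qquad \Pi(m)f(y)=|\nu(m)|^{kd/4}f(m^*y).
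\end{equation}
An operator commuting with $N$ is a multiplication operator, so this action is
irreducible. We also need the unitary operator
$$\mF f(a,z)=|\bN_A(a)|^{-d(r-k)/2}\int_Zf(a,z')\,\psi(\la a^{-1}z,z'\ra)\,dz' .$$

\subsection{The conformal model}
By Lemma \ref{bounded}, $f\mu$ is a tempered measure on $J$ for every
$f\in L^2(\Omega)$. Its Fourier transform is the distribution
$$\hat f(x)=\int_\Omega f(y)\,\psi(-\la x,y\ra)\,d\mu(y).$$

\begin{Lem}\label{L2loc}
The map $f\mapsto\hat f$ is a continuous injection
$L^2(\Omega)\to L^2_{loc}(J)$.
\end{Lem}
\begin{proof}
Let $\phi$ be a Schwartz function on $J$. By the Cauchy--Schwarz inequality,
$|\phi*f\mu|^2\le(|\phi|*\mu)\,(|\phi|*|f|^2\mu)$. The first factor is bounded by
Lemma \ref{bounded}. Hence $\|\hat\phi\hat f\|_2\le C_\phi\|f\|_2$. Injectivity
holds for all tempered distributions.
\end{proof}

So $\hat f$ is a function defined almost everywhere, and it can be composed with
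birational maps. We say that a unitary operator $T$ on $L^2(\Omega)$ \emph{lies
over} $g\in G$ with \emph{multiplier} $j$ if
$\widehat{Tf}=j\cdot(\hat f\circ g^{-1})$ for all $f$. If $T'$ lies over $g'$ with
multiplier $j'$, then $TT'$ lies over $gg'$ with multiplier
$j\cdot(j'\circ g^{-1})$. The operators $\Pi(n_x)$ and $\Pi(m)$ lie over $n_x$ and
$m$, with multipliers $1$ and $|\nu(m)|^{-kd/4}$.

\begin{Lem}\label{rigid}
If $T$ lies over $1$ with a bounded multiplier $j$, then $j$ is constant.
\end{Lem}
\begin{proof}
Write $j$ as the Fourier transform of a tempered distribution $\delta$. Let
$y\in\Omega$, and let $f_n\mu$ be probability measures with $f_n\in\mS_c(\Omega)$
and supports shrinking to $y$. Then $j\hat f_n$ tends boundedly to
$j\,\psi(-\la\cdot,y\ra)$. So the translate of $\delta$ by $y$ is a limit of
measures supported in $X$. As $\Omega$ is Zariski dense in $X$, the support of
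$\delta$ lies in $I=\{w:w+X\subset X\}$. Since $X$ is an $\Inn(J)$-stable cone,
$I$ is an $\Inn(J)$-stable subspace contained in $X\ne J$. Thus $I=0$. A bounded
function whose Fourier transform is supported at $0$ is constant.
\end{proof}

\subsection{Transition between the models}
For admissible $\Omega$ we define
\begin{equation}\label{sB}
\Pi(s_B)f(a,z)=\gamma(q_{a,c'})\,\mF f(a,z).
\end{equation}

\begin{Prop}\label{multB}
The operator $\Pi(s_B)$ lies over $s_B$ with multiplier
$\beta_B(x_B)|\bN_B(x_B)|^{-kd/2}$.
\end{Prop}
\begin{proof}
By Lemma \ref{L2loc} we may assume $f\in\mS_c(\Omega^0)$. Let $x=x_A+v+b$ with
$v\in Z$ and $b\in B^\times$. Then
$$\la x,y(a,z)\ra=\la x_A,a\ra+\la v,z\ra+q_{a,b}(z).$$
Apply \eqref{gauss} to $-q_{a,b}$, with $w=a^{-1}z'-v$. By \eqref{dets},
\begin{multline*}
\int_Z\mF f(a,z)\,\psi\big(-\la v,z\ra-q_{a,b}(z)\big)\,dz\\
=\gamma(q_{a,b})^{-1}|\bN_B(b)|^{-kd/2}\int_Zf(a,z')\,
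\psi\big(\tfrac12\la ab^{-1}w,w\ra\big)\,dz'.
\end{multline*}
By \eqref{Uz},
\begin{align*}
\la x_A,a\ra-\tfrac12\la ab^{-1}w,w\ra
&=\la x_A-U_vb^{-1},a\ra+\la b^{-1}v,z'\ra+q_{a,-b^{-1}}(z')\\
&=\la s_B^{-1}x,\,y(a,z')\ra .
\end{align*}
Multiply the first identity by
$\gamma(q_{a,c'})\psi(-\la x_A,a\ra)|\bN_A(a)|^\alpha$ and integrate over $a$.
\end{proof}

\begin{Thm}\label{existence}
\begin{enumerate}
\item If $\Omega$ is admissible, then \eqref{Qaction} and \eqref{sB} generate an
irreducible unitary representation $\Pi$ of a central extension $\widetilde G$ of
$G$ by a group of eighth roots of unity. In type {\rm I} with $\chi=1$ one has
$\widetilde G=G$.
\item Conversely, let $\Pi'$ be a projective unitary representation of $G^+$ on
$L^2(\Omega)$ that is given by \eqref{Qaction} on $\Inn(J)N$. Then $\Omega$ is
admissible, and $\Pi'=\Pi$ as projective representations of $G^+$.
\end{enumerate}
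\end{Thm}
\begin{proof}
(1) By Lemma \ref{relations}(3), every $g\in G$ is a word in $s_B$ and elements of
$Q$. The corresponding product $T$ of operators lies over $g$. By Lemma
\ref{relations}(4) and the chain rule, its multiplier is $|\det Dg^{-1}|^{kd/2p}$
times a function whose values are eighth roots of unity. That function is $1$ if
$\beta_B=1$. For $g=1$, Lemma \ref{rigid} shows that $T$ is an eighth root of
unity. So the pairs $(g,T)$ form the required extension. Over the open set
$\bar NMN$ it has the strongly continuous section
$\bar n_xq\mapsto\Pi(s)\Pi(n_x)\Pi(s)^{-1}\Pi(q)$, which gives continuity.

(2) Let $T$ be a unitary operator representing $\Pi'(s_B)$. Let $R$ be the group
generated by the $h_t$, the $\tau(v)^*$ and the $n_x$ with $x\in A\oplus Z$. Here
$h_t$ acts through $f(t^2a,tz)$, the element $\tau(v)^*$ through $f(a,z+av)$, and
$n_x$ through the factor $\psi(\la x,a+z\ra)$. From these formulas one reads off
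that $\mF$ satisfies the same relations with them as $s_B$ does in Lemma
\ref{relations}(1), and that $\mF^2=\Pi(h_{-1})$.

Hence $\mF^{-1}T$ commutes with $\Pi(R)$ up to a character of $R$. This character
is trivial on $n_x$ and $\tau(v)^*$, which are commutators with some $h_t$.
Commuting with the $n_x$ makes $\mF^{-1}T$ a multiplication operator. Commuting
with the $\tau(v)^*$ makes it independent of $z$. Thus $T=\epsilon(a)\mF$, and
$s_B^2=h_{-1}$ shows that $\epsilon^2$ is constant.

Now fix $b\in B^\times$. For each $a$, the operator $\Pi(U_{c+b})\mF\,\Pi(n_b)$
acts on $L^2(Z)$ as multiplication by $\psi\circ q_{a,b}$ followed by the unitary
Fourier transform for the form $\la a^{-1}bz,z'\ra$. By \eqref{gauss} the cube of
this operator is $\gamma(q_{a,b})$. So Lemma \ref{relations}(2) shows that
$\epsilon(a)^3\gamma(q_{a,b})$, and with it $\epsilon(a)\gamma(q_{a,b})$, is almost
everywhere independent of $a$. Comparing $b$ with $c'$ proves admissibility. It
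also follows that $\epsilon$ is determined up to a constant, so $T$ is
proportional to $\Pi(s_B)$. We conclude by Lemma \ref{relations}(3).
\end{proof}

\begin{Remark}
Part (2) identifies $\Pi$ with the representations constructed earlier. In
\cite{DS,HKM} the orbit is connected, and \eqref{Qaction} is imposed only on the
identity component $Q_0$. This is enough. Conjugation by $m\in\Inn(J)$ fixes every
character of the Lie algebra of $Q_0$. So $\Pi'(m)\Pi(m)^{-1}$ commutes with the
irreducible action of $Q_0$ and is a scalar.
\end{Remark}

\section{The space $\mS(\Omega)$}\label{sec:smooth}

From now on $\Omega$ is admissible, and $\mS(\Omega)\subset L^2(\Omega)$ is the
space of smooth vectors for $\widetilde G$.

\begin{Lem}\label{smooth}
Every $f\in\mS(\Omega)$ is a smooth function on $\Omega$ and is $\mu$-integrable.
In particular $\hat f$ is bounded and continuous. Moreover
$\mS_c(\Omega)\subset\mS(\Omega)$.
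\end{Lem}
\begin{proof}
The orbit maps $M\to\Omega$ have local sections. So smoothness under $M$ makes $f$
a smooth function, by Sobolev's lemma if $F$ is archimedean. Smoothness under $N$
implies that $f$ has bounded support if $F$ is non-archimedean. If $F$ is
archimedean, it implies that $(1+\|y\|)^lf\in L^2(\Omega)$ for all $l$. In both
cases Lemma \ref{bounded} gives $f\in L^1(\mu)$.

The space $\mS(\Omega)$ is stable under integration over $N$ against Schwartz
functions, because $\mathrm{Ad}(n_x)$ is polynomial in $x$. So it is stable under
multiplication by $\mS_c(J)$. Being nonzero and $M$-stable, it contains for each
$y\in\Omega$ a function that does not vanish at $y$. A partition of unity now
gives the last assertion.
\end{proof}

\section{The operator $\Phi$}\label{sec:Phi}

\subsection{The algebra $J_y$}
For $y\in\Omega$ put $J_y=U_yJ$, and choose $y^\dagger\in J$ with
$U_yy^\dagger=y$. The squaring map $u\mapsto U_uy^\dagger$ makes $J_y$ a Jordan
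algebra with unit $y$, independent of the choice. Indeed, for $y=a\in\Omega_A$ it
is the isotope of $A$ with unit $a$, and each $m\in M$ gives an isomorphism
$J_y\to J_{my}$. We denote by $\bN_y$ and $\bT_y$ its norm and trace, and by
$d_yu$ the self-dual measure for its trace form. If $k=1$, then $J_y=Fy$.

Define a locally constant function $\beta_y$ on $J_y^\times$ by
$$\beta_y(u)=\begin{cases}
\chi(\bN_y(u))&\text{in type I},\\
\gamma(V_y\otimes V_u)^{-1}&\text{in type II},\\
\gamma(\la t\ra)^{-d}&\text{in type III, where }u=ty.
\end{cases}$$
Then $\beta_{my}(mu)=\beta_y(u)$ for $m\in\Inn(J)$. For $a\in\Omega_A$, the
function $\beta_a$ on $A^\times$ is invariant under $\Inn(A)$.

\subsection{Definition of $\Phi$}
For a locally integrable function $g$ on a vector space $E$ we put
$$\int^*_Eg(u)\,du=\lim_{t\to0}\int_Eg(u)\varphi(tu)\,du,
\qquad\varphi\in\mS_c(E),\quad\varphi(0)=1,$$
provided the limit exists and is the same for all such $\varphi$.

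\begin{Def}
For $f\in\mS(\Omega)$ and $y\in\Omega$ let
\begin{equation}\label{Phi}
\Phi(f)(y)=\int^*_{J_y}\hat f(-u^{-1})\,\psi(\bT_y(u))\,\beta_y(u)\,
|\bN_y(u)|^{-kd/2}\,d_yu ,
\end{equation}
where $u^{-1}$ is the inverse in $J_y$.
\end{Def}

The existence of this integral is part of Theorem \ref{main}. Transporting it by
$m\in\Inn(J)$ gives
\begin{equation}\label{Phi:equiv}
\Phi(\Pi(m)f)(y)=|\nu(m)|^{-kd/4}\,\Phi(f)(m^{-1}y),
\end{equation}
where each side exists if the other does.

Let $y=a\in\Omega_A$ and substitute $u=U_ax$. The inverse of $u$ in $J_a$ is the
inverse $x^{-1}$ of $x$ in $A$, and
$$\bT_a(u)=\la x,a\ra,\quad\bN_a(u)=\bN_A(a)\bN_A(x),\quad
d_au=|\bN_A(a)|^{1+d(k-1)/2}dx .$$
Therefore
\begin{equation}\label{Phi:A}
\Phi(f)(a)=|\bN_A(a)|^{1-d/2}\int_A^*\beta_a(x)|\bN_A(x)|^{-kd/2}\,
\hat f(-x^{-1})\,\psi(\la x,a\ra)\,dx .
\end{equation}

\section{Main Theorem}\label{sec:main}

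\begin{Thm}\label{main}
Let $F$ be a local field of characteristic $\ne2$, let $J$ be a central simple
Jordan algebra over $F$, and let $\Omega$ be an $\Inn(J)$-orbit of nonzero
singular elements. The action \eqref{Qaction} extends to a projective unitary
representation $\Pi$ of $G$ if and only if $\Omega$ is not of type {\rm IV}. The
extension is then unique. For any lift of $s$ there is a constant $\kappa$ of
modulus one such that
$$\Pi(s)f(y)=\kappa\,\Phi(f)(y)\qquad
\text{for all }f\in\mS(\Omega),\ y\in\Omega .$$
The integrand in \eqref{Phi} extends to a bounded continuous function on $J_y$. If
$F$ is non-archimedean, the limit defining the integral stabilizes. In type
{\rm I} with $\chi=1$, where $\Pi$ is a representation of $G$ itself, one has
$\kappa=\gamma(q_{a,c'})$ for any $a\in\Omega_A$.
\end{Thm}

We deduce the theorem from Propositions \ref{multA} and \ref{radon}, which are
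stated and proved afterwards.

\begin{proof}
Existence and uniqueness follow from Proposition \ref{types} and Theorem
\ref{existence}. For the formula, fix $a\in\Omega_A$.
\begin{enumerate}
\item By Proposition \ref{multA} we can rescale $\Pi(s_A)$ so that its multiplier
is $\beta_a(x_A)|\bN_A(x_A)|^{-kd/2}$. Put $\Pi(s)=\Pi(s_B)\Pi(s_A)$. In type I
with $\chi=1$ all multipliers are positive, so no rescaling is needed. Let
$f\in\mS(\Omega)$ and $g=\Pi(s_A)f$. Both $\hat f$ and $\hat g$ are continuous, so
the identity relating them holds at every $x$ with $x_A$ invertible. In particular
$$\hat g(x)=\beta_a(x)|\bN_A(x)|^{-kd/2}\hat f(-x^{-1}),\qquad x\in A^\times .$$
Thus the integrand in \eqref{Phi:A} is the bounded continuous function
$\hat g(x)\psi(\la x,a\ra)$.

\item Apply Proposition \ref{radon} to $g$. It shows that $\Phi(f)(a)$ exists,
that the limit stabilizes if $F$ is non-archimedean, and that
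\begin{equation}\label{at:a}
\Pi(s)f(a)=\Pi(s_B)g(a)=\gamma(q_{a,c'})\,\Phi(f)(a).
\end{equation}

\item Since $sm=m^{*-1}s$, there is a continuous character $\xi$ of $M$ with
$\Pi(s)\Pi(m)=\xi(m)\Pi(m^{*-1})\Pi(s)$. We claim that $\xi$ is trivial on
$\Inn(J)$. It is trivial on the commutators $\tau(v)$ and $\tau(v)^*$. At the point
$x=\tau(v)^*(a_1+b_1)$, the multiplier of $\Pi(s)$ is
$$\beta_a(a_1)\,\beta_B(b_1)\,|\bN(x)|^{-kd/2}.$$
Its phase is invariant under $U_{a_2+b_2}$ for $a_2\in A^\times$ and
$b_2\in B^\times$. Comparing multipliers gives $\xi(U_{a_2+b_2})=1$. For $x$ as
above we have $U_x=\tau(v)^*U_{a_1+b_1}\tau(v)$, so $\xi(U_x)=1$. Such $x$ are
dense in $J^\times$, and the claim follows.

\item Any $y\in\Omega$ equals $m^{-1}a$ with $m\in\Inn(J)$. By step (3),
\eqref{at:a} and \eqref{Phi:equiv},
$$\Pi(s)f(y)=|\nu(m)|^{kd/4}\,\Pi(s)\Pi(m)f(a)=\gamma(q_{a,c'})\,\Phi(f)(y).$$
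The assertions on the integrand and on stabilization are transported from $a$ to
$y$ in the same way. \qedhere
\end{enumerate}
\end{proof}

\begin{Prop}\label{multA}
Let $a\in\Omega_A$. The multiplier of $\Pi(s_A)$ is a constant multiple of
$\beta_a(x_A)|\bN_A(x_A)|^{-kd/2}$.
\end{Prop}
\begin{proof}
\emph{Type I.} For each $g\in G$, the Jacobian determinant of $g^{-1}$ is a
constant times $\delta_g^{-p}$, for a rational function $\delta_g$ that is unique
up to a constant. Indeed, we can take $\delta_g=1$ on $Q$ and
$\delta_{s_B}=\bN_B(x_B)$, and the chain rule gives
$\delta_{gg'}=\delta_g\cdot(\delta_{g'}\circ g^{-1})$. By Propositions \ref{types}
and \ref{multB}, the multiplier of $\Pi(g)$ is proportional to
$\chi(\delta_g)|\delta_g|^{-kd/2}$ when $g$ is one of the generators. Hence this
holds for all $g$. By Lemma \ref{relations}(4) with $A$ and $B$ exchanged,
$\delta_{s_A}=\bN_A(x_A)$.

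\emph{Type II.} Put $V=V_a$. The group $G^+$ is $Sp(W\oplus W^*)/\{\pm1\}$. The
symplectic group acts projectively on Schwartz functions $\phi$ on $W\otimes V$ by
the Weil representation \cite{We,Ra}. Let $q_x$ be the quadratic form
$h(x\,\cdot,\cdot)\otimes V$, and put
$$\phi^\flat(x)=\int_{W\otimes V}\phi(w)\,\psi(-q_x(w))\,dw .$$
The element $-1$ acts on the functions $\phi^\flat$ by a scalar. The groups $N$
and $\Inn(J)$ act on them with constant multipliers. The elements $s_A$ and $s_B$
act on $\phi$ by partial Fourier transforms along $cW\otimes V$ and
$c'W\otimes V$. By \eqref{gauss}, their multipliers on $\phi^\flat$ are
proportional to
$$\gamma(V\otimes V_{x_A})^{-1}|\bN_A(x_A)|^{-k/2}\quad\text{and}\quad
\gamma(V\otimes V_{x_B})^{-1}|\bN_B(x_B)|^{-k/2}.$$
The second function is proportional to the multiplier of $\Pi(s_B)$, because
$q_{a,b}\simeq V\otimes V_b$. Writing $s_A$ as a word in $N$, $\Inn(J)$ and $s_B$,
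we see that the first is proportional to the multiplier of $\Pi(s_A)$.

\emph{Type III.} Identify $A$ and $B$ with $F$. For $z\ne0$ the point
$U_za=a\,q(z)$ lies in $\Omega\cap B^\times$. So we may repeat the construction
with $c'$ in place of $c$. The new measure is proportional to $\mu$ by Lemma
\ref{equivariant}, and the new representation is $\Pi$ by Theorem
\ref{existence}(2). Proposition \ref{multB} then shows that the multiplier of
$\Pi(s_A)$ is proportional to
$$\gamma\big(x_A\,a^{-1}q(z)^{-1}q\big)^{-1}|x_A|^{-d/2}.$$
As $q(z)^{-1}q$ is positive definite of dimension $d$, the first factor is
$\beta_a(x_A)$.
\end{proof}

\begin{Prop}\label{radon}
For $g\in\mS(\Omega)$ and $a\in\Omega_A$ one has
$$\Pi(s_B)g(a)=\gamma(q_{a,c'})\,|\bN_A(a)|^{1-d/2}
\int_A^*\hat g(x)\,\psi(\la x,a\ra)\,dx .$$
If $F$ is non-archimedean, the limit stabilizes.
\end{Prop}
\begin{proof}
Put $P(a)=|\bN_A(a)|^\alpha\int_Zg(a,z)\,dz$ on $\Omega_A$, and $P=0$ elsewhere on
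$A$. By Lemma \ref{smooth} and Fubini's theorem, $P\in L^1(A)$, and its Fourier
transform is the restriction of $\hat g$ to $A$.

For almost every $a$, the function $g(a,\cdot)$ lies in $L^1(Z)\cap L^2(Z)$ and
\eqref{sB} holds for almost every $z$. Both sides of \eqref{sB} are then
continuous in $z$, the left one because $\Pi(s_B)g\in\mS(\Omega)$. So we may set
$z=0$. As $\alpha+d(r-k)/2=d/2-1$, we obtain
$$P(a)=\gamma(q_{a,c'})^{-1}|\bN_A(a)|^{d/2-1}\,\Pi(s_B)g(a)$$
almost everywhere on the open set $\Omega_A$. The right side is smooth there, and
we take it as the value of $P$ at every point of $\Omega_A$.

Let $\check\varphi$ be the inverse Fourier transform of $\varphi$. It is a
Schwartz function of integral $1$, and
$$\int_A\hat g(x)\varphi(tx)\,\psi(\la x,a\ra)\,dx
=\int_AP(a-ta')\,\check\varphi(a')\,da' .$$
Since $P$ is integrable, and continuous near $a$, this tends to $P(a)$ as
$t\to0$. If $F$ is non-archimedean, $\check\varphi$ has compact support and $P$ is
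constant near $a$. The integral then equals $P(a)$ for small $t$.
\end{proof}

\section{The group $E_7$ and kernels in rank one}\label{sec:E7}

Let $k=1$ and $d>2$. The integrand in \eqref{Phi} at $u=ty$ is bounded near $t=0$
and is $O(|t|^{-d/2})$ at infinity. So the integral converges absolutely. In type
I, replacing $t$ by $t^{-1}$ gives
\begin{equation}\label{rank1}
\Phi(f)(y)=\int_{F^\times}\hat f(-ty)\,\psi(t^{-1})\,\chi(t)\,|t|^{d/2-1}\,
d^\times t,
\end{equation}
and $\hat f(-ty)=O(|t|^{-d/2})$ for large $t$.

\subsection{Albert algebras}
Here $d=8$, and $q$ is similar to an octonion norm. Every multiple of such a norm
has Weil index $1$. Hence $\chi=1$ and $\kappa=1$.

\begin{Cor}\label{albert}
Let $J$ be an Albert algebra over $F$ and $f\in\mS(\Omega)$. If $k=1$, then
\eqref{GG} holds, and the inner and outer integrals converge absolutely. If $k=2$,
then $\dim J_y=10$ and
$$\Pi(s)f(y)=\int^*_{J_y}\hat f(-u^{-1})\,\psi(\bT_y(u))\,|\bN_y(u)|^{-8}\,d_yu .$$
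\end{Cor}

When $F$ is $p$-adic and $k=1$, the group $G$, the measure $\mu$ and the action
\eqref{Qaction} are those of \cite{GG}. By Theorem \ref{existence}(2) the
representation of \cite{GG} is $\Pi$ times a character trivial on $Q$. Such a
character is trivial on $s=n_e\bar n_en_e$. So the main theorem of \cite{GG} is
the case $f\in\mS_c(\Omega)$ of the corollary.

Over $\R$ the kernel has a closed form, in terms of the Bessel function
$\mathrm J_3$. It has the same shape as a kernel found in \cite{KM} for orthogonal
groups.

\begin{Cor}
Let $J$ be a real Albert algebra, $k=1$ and $\psi(x)=e^{2\pi ix}$. For
$f\in\mS(\Omega)$ and $y\in\Omega$, the image of $f\mu$ under
$y'\mapsto\la y,y'\ra$ has a density $R$ of class $C^2$, and
$$\Pi(s)f(y)=2\pi\int_0^\infty R(x)\,\frac{\mathrm J_3(4\pi\sqrt x)}{x^{3/2}}\,dx
-2\pi^2R(0)-R'(0)-\frac{R''(0)}{4\pi^2}.$$
\end{Cor}
\begin{proof}
The Fourier transform $\rho(t)=\hat f(-ty)$ of the image measure is bounded and
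$O(|t|^{-4})$. So $R(x)=\int\rho(t)e^{-2\pi itx}dt$ is of class $C^2$. By
\eqref{rank1}, $\Pi(s)f(y)=\int\rho(t)\,t^2e^{2\pi i/t}dt$. We use the identity
$$t^2e^{2\pi i/t}=t^2+2\pi it-2\pi^2+2\pi\int_0^\infty
\frac{\mathrm J_3(4\pi\sqrt x)}{x^{3/2}}\,e^{-2\pi itx}\,dx .$$
For $\operatorname{Im}t<0$ it follows by integrating the power series of
$\mathrm J_3$ term by term. It extends to real $t\ne0$, because
$x^{-3/2}\mathrm J_3(4\pi\sqrt x)$ is integrable. Now integrate against $\rho$.
\end{proof}

For $E_{7(-25)}$, realized by the Euclidean Albert algebra, $R$ vanishes on the
negative axis. The three terms at $0$ then disappear and one recovers the kernel
of \cite{HKMO}. For $E_{7(7)}$ they do not disappear, as the next result shows.

\subsection{Local integrability}

\begin{Cor}
Suppose that $k=1$, $d\ge4$, $\Omega$ is admissible and $q$ is isotropic. Then the
distribution kernel of $\Pi(s)$ on $\Omega\times\Omega$ is not locally integrable.
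\end{Cor}
\begin{proof}
The orbit is of type I. By Lemma \ref{diag} it contains points $y=a_1c_1$ and
$a_2c_2$ with $a_i\in F^\times$. For $z\in J_{12}$ it then contains
$y'=a_2c_2+z+a_2^{-1}q(z)c_1$, and $\la y,y'\ra=a_1a_2^{-1}q(z)$. Take $z\neq0$
isotropic. Then the pairing vanishes at $(y,y')$ and is submersive in $y'$ there.
By \eqref{rank1}, the kernel near this point is $\kappa$ times the pullback under
the pairing of the distribution
$$\mathcal J(x)=\int_F\psi(tx)\,\psi(t^{-1})\,\chi(t)\,|t|^{d/2-2}\,dt .$$
So it suffices to show that $\mathcal J$ is not integrable near $0$. Let
$\phi\in\mS_c(F)$ have small support, with $\phi(0)=1$, and put
$\check\phi(t)=\int\phi(x)\psi(tx)dx$. The value of $\mathcal J$ on
$\phi(x)\psi(-t_0x)$ is
$$\int_F\check\phi(t-t_0)\,\psi(t^{-1})\chi(t)|t|^{d/2-2}\,dt
=\chi(t_0)|t_0|^{d/2-2}\,(1+o(1))$$
as $|t_0|\to\infty$, by dominated convergence. This does not tend to $0$. By the
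Riemann--Lebesgue lemma, $\phi\mathcal J$ is not an integrable function.
\end{proof}

The corollary applies to $\mathfrak{so}(2r,2r)$ and $\mathfrak e_{7(7)}$, whose
minimal representations have no highest weight. For them it gives the answer
predicted in \cite[Question 6.2]{Ko}. It applies equally to
$\mathfrak{so}(4r,\C)$, $\mathfrak e_7(\C)$ and the split $p$-adic group $E_7$.

\end{document}
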